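\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Moments of coherent distributions]{Moments of coherent distributions\\ -- A short proof of the $2/e$ asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $(X,Y)\in\mathcal{C}$ if $X$ and $Y$ are conditional probabilities of a common event $E$ with respect to two $\sigma$-fields. Cichomski and Os\k{e}kowski proved that
$$\lim_{\alpha\to\infty}\alpha\cdot\sup_{(X,Y)\in\mathcal{C}}\mathbb{E}|X-Y|^{\alpha}=\frac{2}{e}.$$
We give a self-contained proof of a few lines. It compares $|X-Y|$ with the two errors $|X-\mathbf{1}_E|$ and $|Y-\mathbf{1}_E|$, and it yields explicit two-sided bounds for every $\alpha>0$.
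\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\mathcal{F},\mathbb{P})$ be a probability space. In the terminology of \cite{DDM}, a random vector $(X,Y)$ and its distribution are \emph{coherent} if there are an event $E\in\mathcal{F}$ and $\sigma$-fields $\mathcal{G},\mathcal{H}\subset\mathcal{F}$ with
\begin{equation}\label{coh}
X=\mathbb{P}(E|\mathcal{G})\qquad\text{and}\qquad Y=\mathbb{P}(E|\mathcal{H})\qquad\text{almost surely.}
\end{equation}
We then write $(X,Y)\in\mathcal{C}$. In a supremum over $\mathcal{C}$, the probability space, the event and the $\sigma$-fields all vary.

One may think of $X$ and $Y$ as forecasts of $E$, made by two experts who share a prior but hold different information. How far apart such forecasts can be is a question studied both in probability \cite{BPal,BPit,Ci,CO2} and in economics \cite{ABS,ABST}. For tail probabilities it was answered by Burdzy and Pal \cite{BPal}.

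\begin{thm}[Burdzy and Pal]\label{tail}
If $\frac12<\delta\le1$, then
$$\sup_{(X,Y)\in\mathcal{C}}\mathbb{P}(|X-Y|\ge\delta)=\frac{2(1-\delta)}{2-\delta}.$$
\end{thm}

As for moments, the largest value of $\mathbb{E}|X-Y|^{\alpha}$ is $2^{-\alpha}$ when $0<\alpha\le2$; see \cite{ABST,Ci}. For large $\alpha$, integrating the tail bound of Theorem \ref{tail} gives only $(2+o(1))/\alpha$. The correct constant is the main result of Cichomski and Os\k{e}kowski \cite[Theorem 1.3]{CO}.

\begin{thm}[Cichomski and Os\k{e}kowski]\label{main}
The maximal moments satisfy
\begin{equation}\label{limit}
\lim_{\alpha\to\infty}\alpha\cdot\sup_{(X,Y)\in\mathcal{C}}\mathbb{E}|X-Y|^{\alpha}=\frac{2}{e}.
\end{equation}
\end{thm}

We know of two earlier proofs. The one in \cite{CO} characterises the extreme coherent distributions and determines the shape of the finitely supported ones. Discretisation and the Krein--Milman theorem then lead to an optimisation over finite sequences, which is treated by a series of combinatorial reductions. The second proof is due to Kravchenko \cite[Theorem 1.3 and Lemma 3.9]{Kr}, who obtains \eqref{limit} from a formula for the exact maximum. (The formula is stated for $\mathbb{P}(E)=\frac12$, which is no restriction by the symmetrisation in \cite[Section 2]{CO2}.) That proof discretises the problem, passes to a linear program and constructs matching primal and dual solutions, in a version of the duality method of Arieli, Babichenko and Sandomirskiy \cite{ABS}.

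The purpose of this note is to prove Theorem \ref{main} directly. Using only conditioning and the inequality $1+t\le e^{t}$, we show that for every $\alpha>0$,
\begin{equation}\label{bounds}
\frac{2}{e(\alpha+2)}\ \le\ \sup_{(X,Y)\in\mathcal{C}}\mathbb{E}|X-Y|^{\alpha}\ \le\ \frac{2}{e\alpha}+2^{1-\alpha}.
\end{equation}
None of the results quoted above is used. The argument bypasses, and does not reprove, the description of extreme points in \cite{CO} and the exact formula in \cite{Kr}.

The idea is that the outcome $\mathbf{1}_E$ is an endpoint of $[0,1]$, so both experts err in the same direction. Their disagreement is therefore at most the larger of their two errors, and each error involves only one $\sigma$-field. This idea has precedents. Separating $E$ from $E^c$, and charging a large disagreement to the expert who turns out to be wrong, is the device behind the elementary bound $\mathbb{P}(|X-Y|\ge\delta)\le2(1-\delta)$ presented by Burdzy and Pitman \cite{BPit}. Majorising the objective on $E$ and on $E^c$ by a sum of functions of one forecast is the pattern of the dual problem in \cite{ABS}. What we add is the observation that the crude majorant \eqref{point} below already gives the sharp constant. The factor $1/e$ is gained by applying the device to the whole moment, instead of one threshold at a time. For the lower bound we use the three-point example of \cite{CO}, with slightly different weights.

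Section 2 reduces the problem to a function of one variable. In Section 3 we establish \eqref{bounds}, and then note that the same proof covers any number of experts.

\section{Coherent vectors, Errors}

For $\alpha>0$ and $x\in[0,1]$, put
$$f_\alpha(x)=x(1-x)^{\alpha}+(1-x)x^{\alpha}.$$

\begin{prop}\label{errors}
If $(X,Y)\in\mathcal{C}$ and $\alpha>0$, then
$$\mathbb{E}|X-Y|^{\alpha}\le\mathbb{E}f_\alpha(X)+\mathbb{E}f_\alpha(Y).$$
\end{prop}

\begin{proof}
Let $E,\mathcal{G},\mathcal{H}$ be as in \eqref{coh}. Since $X,Y\in[0,1]$, we have both $|X-Y|\le\max(X,Y)$ and $|X-Y|\le\max(1-X,1-Y)$. Using the first inequality on $E^c$ and the second on $E$, we get
\begin{equation}\label{point}
|X-Y|^{\alpha}\le|X-\mathbf{1}_E|^{\alpha}+|Y-\mathbf{1}_E|^{\alpha}.
\end{equation}
As $X=\mathbb{P}(E|\mathcal{G})$ is $\mathcal{G}$-measurable, conditioning on $\mathcal{G}$ gives
$$\mathbb{E}|X-\mathbf{1}_E|^{\alpha}=\mathbb{E}\big[\mathbf{1}_E(1-X)^{\alpha}+(1-\mathbf{1}_E)X^{\alpha}\big]=\mathbb{E}f_\alpha(X).$$
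Conditioning on $\mathcal{H}$ gives the same identity for $Y$. Now take expectations in \eqref{point}.
\end{proof}

\section{Asymptotic estimate}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{bounds}, because both of its outer terms, multiplied by $\alpha$, tend to $2/e$. Fix $\alpha>0$.

\smallskip

\noindent\emph{The lower bound.} Give the points of $\Omega=\{0,1,2\}$ the probabilities $\frac{\alpha}{\alpha+2}$, $\frac{1}{\alpha+2}$, $\frac{1}{\alpha+2}$, in this order. Define $X,Y$ by \eqref{coh} with $E=\{1,2\}$, $\mathcal{G}=\sigma(\{0,1\})$ and $\mathcal{H}=\sigma(\{0,2\})$. At the points $0,1,2$ the vector $(X,Y)$ equals $(\frac{1}{\alpha+1},\frac{1}{\alpha+1})$, $(\frac{1}{\alpha+1},1)$ and $(1,\frac{1}{\alpha+1})$, respectively. Hence
$$\mathbb{E}|X-Y|^{\alpha}=\frac{2}{\alpha+2}\Big(1+\frac1\alpha\Big)^{-\alpha}\ge\frac{2}{e(\alpha+2)}.$$

\smallskip

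\noindent\emph{The upper bound.} For $0\le x\le\frac12$, the inequalities $1-x\le e^{-x}$ and $\alpha x\le e^{\alpha x-1}$ give
\begin{equation}\label{f}
f_\alpha(x)\le xe^{-\alpha x}+x^{\alpha}\le\frac{1}{e\alpha}+2^{-\alpha}.
\end{equation}
Since $f_\alpha(x)=f_\alpha(1-x)$, the right-hand side of \eqref{f} bounds $f_\alpha$ on all of $[0,1]$. By Proposition \ref{errors}, every $(X,Y)\in\mathcal{C}$ therefore satisfies
\[\mathbb{E}|X-Y|^{\alpha}\le\frac{2}{e\alpha}+2^{1-\alpha}.\qedhere\]
\end{proof}

\begin{rem}
Fix $n\ge2$ and consider $n$ forecasts $X_i=\mathbb{P}(E|\mathcal{G}_i)$ of one event, with spread $D=\max_{i<j}|X_i-X_j|$. The supremum over all such systems satisfies
$$\frac{n}{e(\alpha+n)}\ \le\ \sup\mathbb{E}D^{\alpha}\ \le\ \frac{n}{e\alpha}+n2^{-\alpha},\qquad\alpha>0,$$
so $\alpha\cdot\sup\mathbb{E}D^{\alpha}\to n/e$ as $\alpha\to\infty$. Indeed, \eqref{point} holds for each pair $i<j$, so $D^{\alpha}\le\sum_{i=1}^n|X_i-\mathbf{1}_E|^{\alpha}$. Thus $\mathbb{E}D^{\alpha}\le n\max f_\alpha$, and \eqref{f} gives the upper bound. For the lower bound, take $\Omega=\{0,1,\dots,n\}$ with probabilities proportional to $\alpha,1,\dots,1$, and put $E=\{1,\dots,n\}$ and $\mathcal{G}_i=\sigma(\{0,i\})$. Then $X_i=\frac{1}{\alpha+1}$ on $\{0,i\}$ and $X_i=1$ elsewhere. Consequently $D^{\alpha}=(1+\frac1\alpha)^{-\alpha}\ge1/e$ on $E$, and $\mathbb{P}(E)=\frac{n}{\alpha+n}$.
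\end{rem}

\end{document}
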